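\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{\mathsf d}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\Per}{\mathsf{Per}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\ve}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
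\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The optimal lower bound for nodal sets\\ in spaces with Ricci curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cavalletti and Farinelli showed that the nodal set of a Laplace eigenfunction on a compact $\RCD(K,N)$ space has size at least $\lambda^{(1-N)/2}$, up to a logarithm. They proposed that a better exponent, known for smooth manifolds, should hold. We prove that for large $N$ their exponent is optimal. We construct a compact $\RCD(0,N)$ space with a sequence of eigenfunctions whose zero sets have size at most $\lambda^{(1-N)/2}$ times an arbitrarily slowly diverging factor. For integer $N$ this space is a limit of manifolds with positive Ricci curvature. In particular the lower bound in Yau's conjecture is false on Ricci limit spaces. We also show that $\lambda^{(1-N)/2}$ is the exact order of the smallest normalized nodal volume among smooth $N$-manifolds with positive Ricci curvature and bounded diameter.
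\end{abstract}

\tableofcontents

\section{Introduction}

This paper asks how small the zero set of a Laplace eigenfunction can be when the only information on the curvature is a lower Ricci bound.

Let $-\Delta f=\lambda f$ on a closed smooth manifold of dimension $N$. Yau \cite{Yau} conjectured that $\mathcal H^{N-1}(\{f=0\})$ is comparable to $\sqrt\lambda$, and Donnelly and Fefferman \cite{DF} proved this for analytic metrics. For smooth metrics, the bound
\begin{equation}\label{E:CM}
\mathcal H^{N-1}(\{f=0\})\ge c\,\lambda^{\frac{3-N}{4}}
\end{equation}
of \cite{CM,SZ,St} was superseded by the theorem of Logunov \cite{Log}, which gives $c\sqrt\lambda$. See \cite{Wang} for a recent sharp local version in Euclidean space. The upper bound has recently been disproved for smooth metrics \cite{OAI}.

The first result for singular spaces is due to Cavalletti and Farinelli \cite{CF}. On a compact $\RCD(K,N)$ space they obtained
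$$
\Per(\{f>0\})\ge c\,(\log\lambda)^{-1/2}\,\lambda^{\frac{1-N}{2}} .
$$
Apart from the logarithm, this is the area of a single sphere of radius $\lambda^{-1/2}$ in $\R^N$. Since $f$ vanishes somewhere in \emph{every} ball of radius $C\lambda^{-1/2}$, one expects much more, and \cite[Section 1.2]{CF} proposes that the analogue of \eqref{E:CM} holds on compact $\RCD$ spaces.

Our main result is that no better exponent is available. We measure a closed set $Z$ by its lower Minkowski content
$$
\mathcal M(Z):=\liminf_{r\to0}\frac{\mm(\{x:\sfd(x,Z)\le r\})}{2r}.
$$

\begin{theorem}[Small nodal sets]\label{T:main}
Let $N\ge2000$ be a real number and let $\omega:(0,\infty)\to(0,\infty)$ tend to infinity at infinity. There are a compact $\RCD(0,N)$ space $(X,\sfd,\mm)$, homeomorphic to a sphere and with $\mm(X)=1$, and eigenfunctions $f_i$ of its Laplacian with eigenvalues $\lambda_i\to\infty$, such that
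$$
\Per(\{f_i>0\})\le\mathcal M(\{f_i=0\})\le\omega(\lambda_i)\,\lambda_i^{\frac{1-N}{2}} .
$$
If $N$ is an integer, the space is a measured Gromov--Hausdorff limit of closed Riemannian $N$-manifolds with positive Ricci curvature and normalized volume.
\end{theorem}

The matching lower bound is the estimate of \cite{CF} without the logarithm.

\begin{theorem}[Lower bound]\label{T:lower}
Let $(X,\sfd,\mm)$ be an $\RCD(K,N)$ space with $1<N<\infty$, $\diam(X)\le D$ and $\mm(X)=1$. Let $f$ be an eigenfunction with eigenvalue $\lambda\ge D^{-2}$. Then, with constants depending only on $K,N,D$,
\begin{gather}
W_1(f^+\mm,f^-\mm)\le C\lambda^{-1/2}\|f\|_{L^1},\label{E:W1}\\
\Per(\{f>0\})\ge c\sqrt\lambda\,\frac{\|f\|_{L^1}}{\|f\|_{L^\infty}}\ge c'\lambda^{\frac{1-N}{2}}.\label{E:lower}
\end{gather}
\end{theorem}

Theorem \ref{T:lower} takes a few lines and is included to complete the picture. De Ponti and Stefani \cite{DS} have a different heat flow approach to \eqref{E:lower}, and the reverse of \eqref{E:W1} is in \cite{DPF}.

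\smallskip\noindent\emph{Scope of the results:}
\begin{itemize}
\item[-] The two theorems determine the optimal exponent on $\RCD(0,N)$ spaces for every $N\ge2000$. Yau's lower bound fails there, and so does the analogue of \eqref{E:CM}. To our knowledge, no sequence of eigenfunctions with nodal size $o(\sqrt\lambda)$ on a compact $\RCD$ space was known.
\item[-] The space in Theorem \ref{T:main} is fixed. Allowing the constant to depend on the space therefore does not help.
\item[-] The whole zero set is small, not only the reduced boundary of $\{f_i>0\}$. The content $\mathcal M$ bounds the perimeter, as one sees by truncating the signed distance from the zero set. By doubling it also bounds, up to a constant, the codimension one Hausdorff measure built from $\mm(B_r)/r$.
\end{itemize}

We now describe the construction. A positive function can solve $\Delta v+\lambda v=0$ outside a family of small holes, provided these have enough capacity. We hide the holes inside thin tubes in which an oscillating solution is exponentially larger than $v$. The sum then vanishes only in the tubes, and tubes can have large capacity while containing very little nodal area.

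The oscillating solutions are confined to the tubes by waveguides, made by stretching a circle factor along the edges of a grid. A time change removes the negative curvature that this creates. Each oscillating solution is generated where the previous one is much larger, so the whole system is fed from one ball of wavelength size. We put this ball at a cone point of dimension $N$. All the tubes together contain no more nodal area than a constant times that of the ball.

Several ingredients come from earlier work. The stretched circles are modelled on the Grushin-type Ricci limits of Pan and Wei \cite{PW} and of Dai, Honda, Pan and Wei \cite{DHPW}. Time changes were used to produce Ricci bounds by Han and Sturm \cite{HS} and by Carron, Mondello and Tewodrose \cite{CMT}. Passing a solution between modes that oscillate in different variables goes back to Pli\'s and Miller \cite{Plis,Miller}. Finally, the counterexample to Yau's upper bound in \cite{OAI} takes a random sum of approximate solutions with nonvanishing first jet, corrects the conductivity and the density, makes the eigenvalue simple, and iterates. Sections \ref{S:exact} and \ref{S:nodal} use the same scheme. Our perturbations are not small even in $C^0$, so they need a different stability argument.

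\subsection{Applications: smooth manifolds and sup norms}

The construction also shows how much of Logunov's theorem survives if the constant may depend only on the dimension, the diameter and a lower Ricci bound.

\begin{theorem}[Smooth manifolds]\label{T:smooth}
For each integer $N\ge2000$ there is $C_N$ with the following property. For every sufficiently large $\lambda$ there are a smooth closed $N$-manifold $M$ with $\Ric>0$ and $\diam(M)\le1$, and a Laplace--Beltrami eigenfunction $f$ on $M$ with eigenvalue $\lambda$, such that
$$
\mathcal H^{N-1}(\{f=0\})\le C_N\,\lambda^{\frac{1-N}{2}}\,\vol(M).
$$
\end{theorem}

By Theorem \ref{T:lower} this is optimal up to the value of $C_N$.

In \cite{CF} the analogue of \eqref{E:CM} is reduced to two inequalities. The first is \eqref{E:W1}, which holds. The second is the Sogge--Zelditch bound $\|f\|_{L^\infty}\le C\lambda^{(N-1)/4}\|f\|_{L^1}$, which is false on $\RCD(0,N)$ spaces. Indeed, by \eqref{E:lower} the eigenfunctions of Theorem \ref{T:main} satisfy
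$$
\|f_i\|_{L^\infty}\ge c\,\omega(\lambda_i)^{-1}\lambda_i^{N/2}\|f_i\|_{L^1}.
$$

\subsection{Outlook}

The threshold $2000$ was chosen to leave room in the estimates, and we have not tried to lower it. We do not determine the optimal exponent for small $N$. Our spaces are collapsed, and the weight of the measure is essential in Lemma \ref{L:stretch}, so we do not decide the non-collapsed case either. We also do not know whether $\omega$ can be taken bounded in Theorem \ref{T:main}.

\section{Preliminaries}

Except in Section \ref{Ss:lower}, we fix $N\ge2000$ and
$$
p=1003,\qquad n=p+18,\qquad c_N=\frac{(n-2)(N-2)}{N-n}\le2080 .
$$
We write $\jx=(1+|x|^2)^{1/2}$. The letter $\chi$ denotes a smooth radial cutoff with values in $[0,1]$, equal to $1$ on $B_{1/2}$ and supported in $B_1$.

\subsection{Weighted spheres and $\RCD$ spaces}

A \emph{structure} is a pair $(g,\mm)$, where $g$ is a smooth metric on $S^n$ and $\mm=e^{-V}\vol_g$ with $V$ smooth. Its Laplacian is $\Delta=\dv\nabla$, where the divergence is taken with respect to $\mm$. It is an $\RCD(0,N)$ space when
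$$
\Ric_N:=\Ric+\nabla^2V-\frac{dV^2}{N-n}\ge0,
$$
see \cite{Sturm,EKS}. For smooth positive functions $\eta_1,\eta_2$, the structure
\begin{equation}\label{E:change}
(\eta_2\eta_1^{-1}g,\ \eta_2\mm)\qquad\text{has Laplacian}\qquad\eta_2^{-1}\dv(\eta_1\nabla\,\cdot\,).
\end{equation}
We put $\Area(f)=\int_{\{f=0\}}e^{-V}d\mathcal H^{n-1}_g$. This equals $\mathcal M(\{f=0\})$ when $f$ is smooth and $0$ is a regular value.

We use two standard facts.
\begin{itemize}
\item[(R1)] $\RCD(0,N)$ spaces satisfy the Bishop--Gromov inequality with exponent $N$. They also satisfy $\|F\|_{L^{2N/(N-2)}}\le C\|F\|_{W^{1,2}}$, where $C$ depends only on $N$, an upper bound for the diameter and a lower bound for the mass \cite{Sturm,HK}.
\item[(R2)] Let $\sfd_k,\sfd$ induce the topology of a compact space $X$. Suppose that $\sfd_k\to\sfd$ uniformly, that $\mm_k\to\mm\ne0$ in total variation, and that each $(X,\sfd_k,\mm_k)$ is $\RCD(0,N)$. Then the limit is $\RCD(0,N)$ and the eigenvalues converge, with multiplicity \cite{GMS}. Moreover, $L^2$-normalized eigenfunctions with bounded eigenvalues are equi-Lipschitz \cite[Proposition 7.1]{AHPT} and subconverge uniformly to normalized eigenfunctions.
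\end{itemize}

\subsection{Admissible structures and their curvature}

Write $S^n=\R^n\cup\{\infty\}$ and
$$
x=(y,r_1e^{\ii s_1},\dots,r_{18}e^{\ii s_{18}})\in\R^{p-18}\times\mathbb C^{18}.
$$
Put $b=(y,r)\in\Omega:=\R^{p-18}\times(0,\infty)^{18}$ and $s\in\TT:=(\R/2\pi\mathbb Z)^{18}$. The complement $\Sigma$ of $\Omega\times\TT$ in $S^n$ is a union of spheres of codimension two. The symbol $\partial^\alpha$ refers to the coordinates $(b,s)$, and $\Delta_b$ is the Euclidean Laplacian of $\Omega\subset\R^p$.

\begin{definition}
A structure is \emph{admissible} if $\Ric_N>0$ on $S^n$ and, on $\Omega\times\TT$,
\begin{equation}\label{E:form}
g=e^{2\varphi}\hat g,\qquad\hat g=|db|^2+\sum_{\kappa=1}^{18}e^{2\psi_\kappa(b)}ds_\kappa^2,\qquad\mm=e^{2\varphi+2\vartheta}\,db\,ds,
\end{equation}
where $e^{\psi_\kappa}=r_\kappa$ outside a compact subset of $\Omega$. The functions $\varphi$ and $\vartheta$ may depend on $s$. An eigenfunction is \emph{regular} if $0$ is a regular value and it has no zero on $\Sigma$.
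\end{definition}

The round sphere is admissible. Dilations of $\R^n$ and the change \eqref{E:change} preserve the form \eqref{E:form}. With $\cL=\Delta_b+\sum_\kappa e^{-2\psi_\kappa}\partial_{s_\kappa}^2$ we have $e^{2\varphi}\Delta=\cL+2\langle d\vartheta,d\,\cdot\,\rangle_{\hat g}$. Hence
\begin{equation}\label{E:conj}
(\Delta+\lambda)(e^{-\vartheta}F)=e^{-2\varphi-\vartheta}(\cL+\cW)F,\qquad\cW:=\lambda e^{2\varphi}-e^{-\vartheta}\cL e^{\vartheta}.
\end{equation}

The formulas for a conformal change show that the \emph{time change} $(e^{2h}g,e^{2h}\mm)$ of any structure has $N$-Ricci tensor
\begin{equation}\label{E:time}
\Ric_N-(\Delta h)g-c_N\,dh^2-\frac{2c_N}{n-2}\,dh\cdot dV,
\end{equation}
where the dot is the symmetric product. The formulas for a multiply warped product give
$$
\Ric_{\hat g}+\hat\nabla^2\sum_\kappa\psi_\kappa=-\sum_\kappa\big(\Delta_b\psi_\kappa\,e^{2\psi_\kappa}ds_\kappa^2+d\psi_\kappa^2\big).
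$$
Now \eqref{E:form} is a time change of $(\hat g,e^{-V_0}\vol_{\hat g})$ with $V_0=\sum\psi_\kappa-2\vartheta$. Therefore
\begin{equation}\label{E:ric}
\begin{split}
\Ric_N={}&-\big(\cL\varphi+2\langle d\varphi,d\vartheta\rangle_{\hat g}\big)\hat g-\sum_\kappa\big(\Delta_b\psi_\kappa\,e^{2\psi_\kappa}ds_\kappa^2+d\psi_\kappa^2\big)-2\hat\nabla^2\vartheta\\
&-c_N\,d\varphi^2-\frac{2c_N}{n-2}\,d\varphi\cdot dV_0-\frac{dV_0^2}{N-n}.
\end{split}
\end{equation}
Second derivatives in $b$ of $\varphi$ and $\psi_\kappa$ enter only through $\Delta_b$. This lets us stretch the circles by powers of superharmonic functions.

\begin{lemma}\label{L:stretch}
Put $\beta=1/500$ and $a=2\beta^2$. Let $Q_1,\dots,Q_{18}\ge1$ be smooth on $\Omega$ and equal to $1$ outside a compact set. In \eqref{E:form}, keep $\vartheta$ and replace
$$
\psi_\kappa\ \text{ by }\ \psi_\kappa+\beta\log Q_\kappa,\qquad\varphi\ \text{ by }\ \varphi+a\sum_\kappa\log Q_\kappa .
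$$
Fix a point. Let $\mathcal B\ge1$ bound there the original $e^{-\psi_\kappa}$ and the first and second derivatives of the original $\varphi,\psi_\kappa,\vartheta$. There is an absolute constant $C_1$ such that, if $\delta\ge0$ and
$$
\Delta_bQ_\kappa+C_1\mathcal B^4\big(|\nabla Q_\kappa|+Q_\kappa-1\big)\le\delta\qquad\text{for all }\kappa
$$
at this point, then the least eigenvalue of $\Ric_N$ relative to $\hat g$ decreases there by at most $\delta$.
\end{lemma}

\begin{proof}
Put $h_\kappa=\log Q_\kappa$. Write \eqref{E:ric}, before and after the change, as a matrix in the respective orthonormal frame $\partial_{b_l}$, $e_\kappa=e^{-\psi_\kappa}\partial_{s_\kappa}$. Since $1-Q_\kappa^{-2\beta}\le1-Q_\kappa^{-1}$, the difference of the two matrices is
$$
-\sum_\kappa\Delta_bh_\kappa\,(aI+\beta\,e_\kappa\otimes e_\kappa)-\mathcal Q+O\Big(\mathcal B^4\sum_\kappa\big(|\nabla h_\kappa|+1-Q_\kappa^{-1}\big)\Big),
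$$
where
$$
\mathcal Q=\beta^2\sum_\kappa dh_\kappa^2+\beta^2\Big(4c_N\beta^2+\frac{4c_N\beta}{n-2}+\frac1{N-n}\Big)\Big(\sum_\kappa dh_\kappa\Big)^2 .
$$
The number in the first bracket is at most $0.051<1/18$. Thus $\mathcal Q\le a\sum|\nabla h_\kappa|^2I$. By hypothesis,
$$
-\Delta_bh_\kappa\ge|\nabla h_\kappa|^2+C_1\mathcal B^4\big(|\nabla h_\kappa|+1-Q_\kappa^{-1}\big)-\delta .
$$
For large $C_1$ the difference is therefore at least $-(18a+\beta)\delta I\ge-\delta I$.
\end{proof}

\subsection{Barriers and a quantitative Sard theorem}

For $k\ge4$, $0<\theta\le1$ and $\zeta\in\R^k$ put
$$
t=(|\zeta|^2+\theta^2)^{1/2},\qquad G^k_\theta(\zeta)=\chi(\zeta)\,(t^{2-k}+t^{3-k}).
$$
The Euclidean Laplacian of $t^{-m}$ is $-m(k-2-m)t^{-m-2}-m(m+2)\theta^2t^{-m-4}$. So there are $c_0,C_0>0$, independent of $\theta$, such that
\begin{equation}\label{E:kernel}
\Delta_{\R^k}G^k_\theta+c_0\big(|\nabla G^k_\theta|+G^k_\theta+\theta^2t^{-k-2}\big)\le C_0\qquad\text{in }B_1 .
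\end{equation}

\begin{lemma}\label{L:barrier}
Let $F>0$ be a $C^2$ function on a ball centred at $0\in\R^p$, and let $k>0$.
\begin{itemize}
\item[(i)] If $\Delta_bF\le k^2F$ on $B_{4r}$, then $\inf_{B_{2r}}F\ge e^{-C(1+kr)}\inf_{B_r}F$, with $C=C(p)$.
\item[(ii)] If $\Delta_bF\ge k^2F$ and $F\le1$ on $B_r$, then $F(0)\le2p\,e^{-kr/\sqrt p}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), compare $F$ on $B_{4r}\setminus B_r$ with a multiple of $|b|^{-m}-(4r)^{-m}$, where $m=p+4kr$. For (ii), compare it with a multiple of $\sum_l\cosh(kb_l)$.
\end{proof}

The following is a special case of a theorem of Yomdin \cite{Yom}; see also \cite[Theorem 9.2]{YC}.

\begin{theorem}\label{T:sard}
Let $G$ be a real function on the closed unit ball of $\R^n$ with $\|G\|_{C^{2n}}\le A$, where $A\ge1$, and let $0<\delta<1$. Then $G(\{|\nabla G|\le\delta\})$ can be covered by $C_n(A/\delta)^{1/2}$ intervals of length $\delta$.
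\end{theorem}

\section{Cone points and waveguides}\label{S:geometry}

In Sections \ref{S:geometry}--\ref{S:exact} we start from an arbitrary admissible structure $(g,\mm)$ and modify it.

\subsection{A rounded cone point}

Call $\bar x$ the original coordinate on $\R^n$. After a dilation we may assume that $g$ is conformal to $|d\bar x|^2$ on $B_1$. We may also assume that the logarithmic gradients of the conformal factor and of the density of $\mm$ are as small as we wish there. For small $\mu,\ve>0$ define
$$
U=1+\mu\,G^n_\ve(\bar x),\qquad\varrho=\ve^{\frac{n-2}{N-2}},\qquad(g_\ve,\mm_\ve)=\big(\varrho^{-2}U^{2/c_N}g,\ \varrho^{-N}U^{2/c_N}\mm\big).
$$
Until the end of Section \ref{S:exact} we use the coordinate $x=\bar x/\ve$ and the corresponding $(b,s)$. Put
$$
\Phi(b)=(\operatorname{arsinh}y_1,\dots,\operatorname{arsinh}y_{p-18},\log r_1,\dots,\log r_{18}),\qquad\tau=|\Phi|,\qquad o=\Phi^{-1}(0).
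$$
Then $\Phi:\Omega\to\R^p$ is a diffeomorphism which distorts lengths by a factor at most $Ce^{\tau}$. We set $\tau=\infty$ on $\Sigma$.

\begin{lemma}\label{L:tip}
Fix a sufficiently small $\mu$. Then $(g_\ve,\mm_\ve)$ is admissible, and its data in \eqref{E:form} have the following properties, with constants independent of $\ve$.
\begin{itemize}
\item[(i)] $\Ric_N\ge c\jx^{-4}\hat g$.
\item[(ii)] The functions $e^{\pm\varphi},e^{\pm\psi_\kappa},e^{\pm\vartheta}$ and each of their derivatives are bounded by $Ce^{C\tau}$.
\item[(iii)] As $\ve\to0$, the functions $\varphi,\psi_\kappa,\vartheta$ converge in $C^\infty_{\rm loc}(\Omega\times\TT)$ to functions of $b$ alone.
\end{itemize}
\end{lemma}

\begin{proof}
Apply \eqref{E:time} with $h=c_N^{-1}\log U$. The term in $-(\Delta h)g$ which is quadratic in $dU$ dominates $c_Ndh^2$. By our normalization, the new tensor on $\{|\bar x|<1\}$ is at least
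$$
\Ric_N+\frac{-\Delta_{\R^n}U-c_0|\nabla U|}{c_NU}\,|d\bar x|^2 .
$$
Use \eqref{E:kernel} with $t=\ve\jx$, and note that $U\le Ct^{2-n}$. For small $\mu$ the positivity of the original tensor absorbs the term $\mu C_0$. What remains is at least $c\ve^2t^{-4}|d\bar x|^2=c\jx^{-4}|dx|^2$. On $\{|\bar x|\ge1\}$ the tensor is unchanged, so it is at least $c\ve^2|\ve x|^{-4}\hat g$. This proves (i).

In terms of the original data, the new ones are
$$
\varphi(\ve b,s)+c_N^{-1}\log\tilde U,\qquad\psi_\kappa(\ve b)-\log\ve,\qquad\vartheta(\ve b,s)-9\log\ve,
$$
where
$$
\tilde U=\ve^{n-2}U=\ve^{n-2}+\mu\chi(\ve x)\big(\jx^{2-n}+\ve\jx^{3-n}\big).
$$
We have $c\jx^{2-n}\le\tilde U\le C$, and the derivatives of $\tilde U$ are bounded. For the original data, the functions $\langle\bar x\rangle^4e^{2\varphi}$, $e^{\psi_\kappa}/r_\kappa$ and $\langle\bar x\rangle^{2n-4}e^{2\vartheta}/\prod r_\kappa$ are smooth and positive on $S^n$. Properties (ii) and (iii) follow.
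\end{proof}

\subsection{Shells and parameters}

For $j\ge-1$ let
$$
S_j=\{j\le\tau\le j+1\},\qquad S_j(\delta)=\{j-\delta<\tau<j+1+\delta\}.
$$
We identify subsets of $\Omega$ with their products with $\TT$. Let $M,M_0,J$ be large integers. For $0\le j\le J$ put
$$
T=T_j=2^{M_0+Mj},\qquad R=R_j=T^{p-1},\qquad L=R^2T^{1/20},\qquad\Xi=R^{11}T^{13}.
$$
For $j=-1$ we use the same values as for $j=0$.

On $S_j(1/2)$, the notation $X\preceq Y$ means $X\le Ce^{C'j}Y$. Here $C$ and $C'$ are independent of $M_0,j,J,\ve$, and \emph{$C'$ is also independent of $M$}. For instance, $R_{j+1}\preceq R_j$, and the quantities in Lemma \ref{L:tip}(ii) are $\preceq1$.

We use finitely many such estimates, involving derivatives of bounded order. By choosing first $M$ and then $M_0$ large, we make every implied factor at most $T_j^{1/100}$. After that $\ve$ is taken small, and finally $J$ is taken large depending on $\ve$.

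\subsection{Waveguides along grids}

Each shell carries nine grids. For $\nu=(j,i)$ with $0\le j\le J$ and $1\le i\le9$, put
$$
d=R^{-i},\qquad w=dT/R,\qquad\sigma=dT^{-13},\qquad\xi=R^2T^{12}/d .
$$
Here $d$ is the mesh, $w$ is the width of the core of the waveguide, and the integer $\xi$ is the frequency it carries. Let $\Gamma_\nu$ be the union of the edges of the closed cubes of the lattice $d\mathbb Z^p$ that meet $S_j$. Assign to $\nu$ the circle $\kappa(\nu)=i$ if $j$ is even, and $\kappa(\nu)=9+i$ if $j$ is odd.

One more index $\nu=*$ describes the source of the whole system. It has $j=-1$, $\kappa(*)=10$ and
$$
d=1/T,\qquad w=R^{-3/4},\qquad\xi=R^2T .
$$
The set $\Gamma_*$ is a segment of length $d$ starting at $o$.

In all cases $H:=\xi w$ satisfies
\begin{equation}\label{E:H}
H\le R^{1.3},\qquad H^{1/2}w\le dR^{-1/9}.
\end{equation}
Define
$$
q_\nu(b)=\frac{\gamma_\nu}{d}\int_{\Gamma_\nu}G^p_{w/d}\Big(\frac{b-b'}{d}\Big)\,d\mathcal H^1(b'),\qquad\gamma_\nu=\Big(\frac{H^{1/2}w}{d}\Big)^{1000}\le R^{-111},
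$$
and
$$
Q_\kappa=1+\sum_{\kappa(\nu)=\kappa}q_\nu,\qquad q=\sum_\nu q_\nu,\qquad\Theta=\prod_\kappa Q_\kappa^{2a}.
$$
The function $q_\nu$ is supported in $S_j(0.1)$. Because the circles alternate between shells, $Q_{\kappa(\nu)}=1+q_\nu$ on $S_j(1/2)$. So an oscillation in the circle $\kappa(\nu)$ meets no other waveguide there.

The \emph{guided structure} is obtained from $(g_\ve,\mm_\ve)$ by the change in Lemma \ref{L:stretch}. From here to the end of Section \ref{S:exact}, the symbols $\varphi,\psi_\kappa,\vartheta,\Delta,\cL,\cW$ refer to it.

\begin{lemma}\label{L:guide}
The guided structure is admissible. On $S_j(1/2)$ the following hold.
\begin{itemize}
\item[(i)] $\hat g\preceq\Ric_N$.
\item[(ii)] $1\preceq e^{2\varphi}\preceq R^{1/5}$ and $1\preceq e^{\psi_\kappa}\preceq R^{1.3}$. The derivatives of order $k\ge1$ of $\varphi$ and $\psi_\kappa$ are $\preceq R^{10k}$. Those taken only in $s$ are $\preceq1$.
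\item[(iii)] The potential $\cV_\nu:=\xi^2e^{-2\psi_{\kappa(\nu)}}$ satisfies $w^{-2}\preceq\cV_\nu\preceq\xi^2$. With $t=\dist(b,\Gamma_\nu)$,
$$
\cV_\nu\preceq w^{-2}\ \text{ if }t\le10w,\qquad\xi^2\preceq\cV_\nu\ \text{ if }t\ge dR^{-1/9}.
$$
\end{itemize}
Moreover
\begin{equation}\label{E:qsmall}
\Theta^{3n}\le1+q,\qquad\int_{\R^n}(q+|\nabla q|)\,dx\le1 .
\end{equation}
\end{lemma}

\begin{proof}
A bounded number of edges contribute to $q_\nu(b)$. Integrating along them and using $p-3=1000$, we get
$$
q_\nu\le C\Big(\frac{H^{1/2}w}{t+w}\Big)^{1000},\qquad q_\nu\ge cH^{500}\ \text{ if }t\le10w,\qquad|\partial^\alpha q_\nu|\le C_\alpha w^{-|\alpha|}(1+q_\nu).
$$
Hence $(1+q_\nu)^\beta$ is at most $CH$, is at least $cH$ when $t\le10w$, and is bounded when $t\ge H^{1/2}w$. Together with \eqref{E:H} and Lemma \ref{L:tip}, this gives (ii) and (iii). For the bound on $e^{2\varphi}$, note that $\Theta\preceq(R^{1.3})^{72\beta}\le R^{1/5}$.

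By \eqref{E:kernel},
$$
\Delta_bq_\nu+c_0d^{-1}(|\nabla q_\nu|+q_\nu)\le C\gamma_\nu d^{-2}\le R^{-1}.
$$
Since $d^{-1}\ge T$ and $\mathcal B\preceq1$, Lemma \ref{L:stretch} applies with $\delta\preceq R^{-1}$. With Lemma \ref{L:tip}(i) this proves (i), and hence admissibility.

The first inequality in \eqref{E:qsmall} holds because $108an<1$. The second follows from $\int(q_\nu+|\nabla q_\nu|)\,dx\preceq\gamma_\nu/d$.
\end{proof}

\section{Approximate eigenfunctions}\label{S:approx}

\subsection{The eigenvalue and the profiles}

A superscript $0$ denotes the limit of the guided structure as $\ve\to0$. It exists and is independent of $s$ by Lemma \ref{L:tip}(iii). Let $\lambda$ be the first Dirichlet eigenvalue in $S_{-1}(1/2)=\{\tau<1/2\}$ of the problem
$$
\big(-\Delta_b+\cV_*^0+e^{-\vartheta^0}\Delta_be^{\vartheta^0}\big)F_*=\lambda e^{2\varphi^0}F_*,
$$
and normalize its positive eigenfunction by $\max F_*=1$. The number $\lambda$ is independent of $\ve$ and $J$. Lemma \ref{L:guide} and a test function supported in $B_w(o)$ give $1\le\lambda\preceq R_0^{3/2}$. Thus, on each $S_j(1/2)$,
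\begin{equation}\label{E:W}
|\partial_s^\alpha\cW|\preceq R^{1.7}.
\end{equation}

Outside $B_{2/T}(o)$ we have $\Delta_bF_*\ge c\xi^2F_*$. So $F_*$ attains its maximum in the closure of that ball. Let $e_0$ be a point of $R_0^{-1}\mathbb Z^p$ closest to a maximum point.

Each $\nu=(j,i)$ receives a finite set $E_\nu\subset\Gamma_\nu$ of \emph{feeding points}:
\begin{itemize}
\item[-] $E_{(0,1)}=\{e_0\}$.
\item[-] For $j\ge1$, $E_{(j,1)}$ consists of the point $o+(\sinh j,0,\dots,0)$. It lies on both $\Gamma_{(j,1)}$ and $\Gamma_{(j-1,1)}$.
\item[-] For $i\ge2$, $E_\nu=S_j\cap Rd\,\mathbb Z^p$. This set also lies on $\Gamma_{(j,i-1)}$.
\end{itemize}
The set $\Phi(S_j)$ is a round shell or a ball. Any curve of length $l$ in $S_j$ can be followed by a path in $\Gamma_\nu$ of length at most $C(l+d)$. Consequently,
\begin{equation}\label{E:path}
\text{each point of $\Gamma_\nu$ is joined to $E_\nu$ by a path in $\Gamma_\nu$ of length $\preceq Rd$.}
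\end{equation}

Put $\chi_\nu=\sum_{e\in E_\nu}\chi((b-e)/2w)$. Let $F_\nu$ solve
$$
(-\Delta_b+\cV_\nu)F_\nu=\cV_\nu\chi_\nu\ \text{ in }S_j(1/2),\qquad F_\nu=0\ \text{ on the boundary}.
$$
Then $0<F_\nu\le1$. Define the \emph{tubes}
$$
\cT_\nu=\{\dist(\cdot,\Gamma_\nu)<dT^{-11.9}\}\subset S_j(0.1),\qquad\cT_*=S_{-1}(0.1).
$$
The number of edges of $\Gamma_\nu$ is $\preceq d^{-p}$, so
\begin{equation}\label{E:tube}
|\cT_\nu|\preceq T^{-11.9(p-1)}=R^{-11.9}\qquad(\nu\ne*).
\end{equation}

Let $\chi_1$ be a smooth nondecreasing function equal to $0$ on $(-\infty,-3/4]$ and to $1$ on $[-1/2,\infty)$. Put
$$
\Psi=\sum_{j=0}^J20R_j^2\,\chi_1(\tau-j).
$$
On $S_j(1/2)$ we have $\Psi\ge20R^2$ and $|\partial^\alpha\Psi|\preceq R^2$. In particular $\Psi+R^2\le L$ there. On $\{\tau\ge J\}$ the function $\Psi$ is constant.

Let $\zeta_j$ be a fixed cutoff function of $\tau-j$, equal to $1$ on $S_j(0.2)$ and supported in $S_j(0.3)$. The size of the eigenfunction will be described by
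$$
\cA=e^{-\Psi}+\sum_\nu A_\nu\zeta_jF_\nu,\qquad A_{(j,i)}=e^{-2iR_j^2},\qquad A_*=1 .
$$

\begin{lemma}\label{L:profile}
The profiles have the following properties.
\begin{itemize}
\item[(i)] $F_\nu\le e^{-L}$ on $S_j(0.45)\setminus\cT_\nu$.
\item[(ii)] If $\nu\ne*$, then $F_\nu\ge e^{-R^2}$ within distance $\sigma$ of $\Gamma_\nu$.
\item[(iii)] If $\nu\ne*$, then $A_\nu\le e^{-R^2}\cA$ within distance $3w$ of $E_\nu$.
\item[(iv)] For $b\in S_j(0.4)$ we have $A_\nu\sup_{B_{1/\Xi}(b)}F_\nu\le C\cA(b)$. In particular, $\cA$ varies by a bounded factor on balls of radius $R^{-13}$ centred in $S_j(0.3)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\nu\ne*$. Consider the ball of radius $r=\frac12dT^{-11.9}$ around the given point. On it $\chi_\nu=0$ and $\xi^2\preceq\cV_\nu$. Since $\xi r=\frac12R^2T^{1/10}$, Lemma \ref{L:barrier}(ii) gives the claim. For $\nu=*$, use a ball of small fixed radius and $\xi=R^2T$.

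(ii) Let $e\in E_\nu$. Since $w^{-2}\preceq\cV_\nu$, there is a number $\iota$ with $1\preceq\iota$ such that $\iota(1-|b-e|^2/w^2)$ is a subsolution in $B_w(e)$. So $1\preceq F_\nu$ on $B_{w/2}(e)$.

Apply Lemma \ref{L:barrier}(i) repeatedly, with $r=w/2$. First follow the path in \eqref{E:path}, along which $\cV_\nu\preceq w^{-2}$. Then follow a segment of length at most $\sigma$, along which $\cV_\nu\preceq\xi^2$. This gives
$$
-\log F_\nu\preceq\frac{Rd}{w}+\xi\sigma=\frac{2R^2}{T},
$$
which implies (ii).

(iii) For $i\ge2$, part (ii) for $(j,i-1)$ gives $\cA\ge e^{-R^2}A_{(j,i-1)}=e^{R^2}A_\nu$. For $i=1$ and $j\ge1$, part (ii) for $(j-1,1)$ gives $\cA\ge e^{-3R_{j-1}^2}\ge e^{-R_j^2}$. For $\nu=(0,1)$, the points in question are within distance $C/R$ of a maximum point of $F_*$. Harnack's inequality at scale $1/(R^2T)$ gives $F_*\ge e^{-CRT}\ge e^{-R^2}$ there.

(iv) If $b$ is within $3w$ of $E_\nu$, use (iii). If $b\notin S_j(0.2)$, use (i). In the remaining case $\zeta_j(b)=1$, and on $B_{2/\Xi}(b)$ the function $F_\nu$ solves a homogeneous equation with potential bounded by $\Xi^2$. Harnack's inequality then applies.
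\end{proof}

\subsection{Oscillating solutions}

Let $P$ be a large number depending only on $n$. It is specified in Section \ref{S:exact} and is fixed before $M$. In the next two lemmas $|\alpha|\le4n$.

\begin{lemma}\label{L:modes}
If $\ve$ is small, then for each $\nu$ there is a smooth complex function $u_\nu$, supported in $S_j(0.3)$, such that
\begin{gather}
|\partial^\alpha u_\nu|\preceq\Xi^{|\alpha|}\cA,\qquad|\partial^\alpha(\Delta+\lambda)u_\nu|\preceq R^{-P}\cA,\label{E:mode1}\\
A_\nu\zeta_jF_\nu\preceq|u_\nu|+e^{-\Psi},\qquad|u_\nu|\preceq e^{-L}\ \text{ outside }\cT_\nu .\label{E:mode2}
\end{gather}
\end{lemma}

\begin{proof}
{\bf Step 1.} Let $\nu\ne*$, and write $\kappa=\kappa(\nu)$, $\cV=\cV_\nu$ and $F=F_\nu$. Then
$$
e^{-\ii\xi s_\kappa}(\cL+\cW)e^{\ii\xi s_\kappa}=\Delta_b-\cV+\mathcal R,\qquad\mathcal R=2\ii\xi e^{-2\psi_\kappa}\partial_{s_\kappa}+\sum_{\kappa'}e^{-2\psi_{\kappa'}}\partial^2_{s_{\kappa'}}+\cW .
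$$
Let $\mathcal G$ be the inverse of $-\Delta_b+\cV$ on $S_j(1/2)$ with Dirichlet conditions, acting for each fixed $s$. Define $F^{(0)}=F$ and $F^{(k+1)}=\mathcal G\mathcal RF^{(k)}$.

The function $\bar F=F^{1-1/L}$ satisfies $F\le\bar F\le e(F+e^{-L})$. By concavity, $\Delta_b\bar F\le(1-1/L)\cV\bar F$. The maximum principle therefore gives
$$
\mathcal G(\cV\bar F)\le L\bar F .
$$
We have $\xi\ge R^3$ and $R^4T^{-2}\le w^{-2}\preceq\cV$. By \eqref{E:W}, the coefficients of $\mathcal R$ and their $s$-derivatives are $\preceq R^{-2.3}T^2\cV\le R^{-1/4}\cV/L$. The operator $\mathcal R$ differentiates only in $s$, and $\mathcal G$ commutes with $\partial_s$. Induction on $k$ gives, for every multi-index $\alpha'$,
\begin{equation}\label{E:series}
|\partial_s^{\alpha'}F^{(k)}|\preceq R^{-k/4}\bar F .
\end{equation}

Now apply interior estimates at scale $1/\Xi$ to the equations for $\partial_s^{\alpha'}F^{(k)}$, again by induction on $k$. By Lemmas \ref{L:guide}(ii) and \ref{L:profile}(iii)--(iv),
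\begin{equation}\label{E:series2}
A_\nu|\partial^{\alpha'}F^{(k)}|\preceq\Xi^{|\alpha'|}R^{-k/4}\cA\qquad\text{on }S_j(0.3).
\end{equation}
By Lemma \ref{L:profile}(i), outside $S_j(0.2)$ the same bound holds with $e^{-L}$ in place of $\cA$.

{\bf Step 2.} Choose an integer $k_0\ge4(P+12(4n+2))$ and put
$$
u_\nu=A_\nu\zeta_j\,e^{-\vartheta}e^{\ii\xi s_\kappa}\sum_{k=0}^{k_0}F^{(k)} .
$$
The first bound in \eqref{E:mode1} follows from \eqref{E:series2}. By \eqref{E:series}, $|\sum_{k\ge1}F^{(k)}|\le\frac12(F+e^{-L})$. With Lemma \ref{L:profile}(i), this gives \eqref{E:mode2}.

By \eqref{E:conj}, the error $(\Delta+\lambda)u_\nu$ has three parts. The remainder $\mathcal RF^{(k_0)}$ is small enough by the choice of $k_0$. The source $\cV\chi_\nu$ is supported where $A_\nu\le e^{-R^2}\cA$. The terms in which $\zeta_j$ is differentiated carry the factor $e^{-L}\le e^{-R^2}\cA$. This proves the second bound in \eqref{E:mode1}.

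{\bf Step 3.} Put $u_*=\zeta_{-1}e^{-\vartheta}e^{\ii\xi s_{10}}F_*$. The size estimates and the cutoff terms are treated as above. The remaining error comes from $(\cV_*^0-\cV_*+\cW-\cW^0)F_*$, which tends to zero smoothly as $\ve\to0$. On $S_{-1}(0.3)$ the function $\cA\ge e^{-\Psi}$ has a positive lower bound independent of $\ve$ and $J$. So \eqref{E:mode1} holds for small $\ve$.
\end{proof}

\subsection{A positive solution}

The holes mentioned in the introduction are the balls of radius $\sigma$ around the vertices of the finest grids.

\begin{lemma}\label{L:positive}
If $J$ is large, there is $v\in C^\infty(S^n)$ with $\frac12e^{-\Psi}\le v\le\frac32e^{-\Psi}$ and $(\Delta+\lambda)v=0$ on $\{\tau\ge J+1.1\}$. On each $S_j(0.4)$ it satisfies
$$
|dv|_{\hat g}\preceq\Xi\cA,\qquad|\partial^\alpha v|\preceq R^{13|\alpha|}\cA,\qquad|\partial^\alpha(\Delta+\lambda)v|\preceq R^{-P}\cA .
$$
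\end{lemma}

\begin{proof}
In this proof $d=R^{-9}$, $\sigma=dT^{-13}$, and $e$ runs over the vertices of $\Gamma_{(j,9)}$. Put
$$
\cS_j=e^{-2\varphi}\sigma^{-2}\sum_e\chi\big((b-e)/\sigma\big),\qquad\cS=\sum_{j=0}^J\cS_j .
$$
We solve
\begin{equation}\label{E:v}
(\Delta+\lambda)v=\cS\,(v-e^{-\Psi}).
\end{equation}
For $v=e^{-\Psi}(1+z)$ this reads $(-\cD+\cS-\cK)z=\cK$, where
$$
\cD=\Delta-2\langle\nabla\Psi,\nabla\,\cdot\,\rangle,\qquad\cK=\lambda+e^{\Psi}\Delta e^{-\Psi}.
$$
It suffices to find $Z\in C^2(S^n)$ with
\begin{equation}\label{E:Z}
\tfrac14\le Z\le\tfrac12,\qquad-\cD Z+\cS Z>2|\cK| .
\end{equation}
Indeed, then $(-\cD+\cS-\cK)Z>|\cK|$. So this operator satisfies the maximum principle and is invertible, and the solution obeys $|z|\le Z$.

{\bf Step 1: the shells.} On $S_j(1/2)$ we have $e^{2\varphi}|\cK|\preceq R^4$. On functions of $b$, the operator $e^{2\varphi}\cD$ is $\Delta_b$ plus a drift of size $\preceq R^2$.

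Let $m=(p-1)/3$ and $Y=|\zeta|^{-m}-p^{-m}$ for $\zeta\in\R^p$. For $0<|\zeta|<p$ a direct computation gives
$$
\Delta_\zeta Y^3\ge3mY|\zeta|^{-2m-2}\ge|\nabla Y^3|/p .
$$
Put $\Pi=(1-\chi(2T^{13}\zeta))Y_+^3$. Its derivatives of order $k\le2$ are bounded by $CR^{13}T^{13k}$. Define
$$
Z_j=R^{-13}T^{-1}\sum_e\Pi\big((b-e)/d\big),\qquad\text{so that }0\le Z_j\le C/T .
$$

Apply $e^{2\varphi}\cD$ to the summand indexed by $e$. Outside $B_{\sigma/2}(e)$ the result is nonnegative, because the drift is much smaller than $1/d$. It is at least $cR^5/T$ if moreover $|b-e|\le\sqrt p\,d$. Inside $B_{\sigma/2}(e)$ it is at least $-C\sigma^{-2}/T$, while $e^{2\varphi}\cS_j=\sigma^{-2}$ there. Hence
\begin{equation}\label{E:Zj}
e^{2\varphi}\big(\cD Z_j+\tfrac14\cS_j\big)\ge cR^5T^{-1}\mathbf 1_{S_j}\qquad\text{everywhere.}
\end{equation}

{\bf Step 2: the neighbourhood of $\Sigma$.} Let $g_0=4\jx^{-4}|dx|^2$ be the round metric. Write $e^{2\varphi}=4\jx^{-4}\rho\,\Theta$. The function $\rho$ is smooth and positive on $S^n$ and independent of $J$. On $\TT$-invariant functions, $\rho\Theta\Delta$ equals $\Delta_{g_0}$ plus a smooth drift independent of $J$.

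Let
$$
\mathcal F=(2\lambda\max\rho+1)\,\Theta\,\chi_1(\tau-J-1),
$$
let $\bar{\mathcal F}$ be its mean, and let $Z_\infty$ be the solution with mean zero of $\Delta_{g_0}Z_\infty=\bar{\mathcal F}-\mathcal F$. It is $\TT$-invariant. By \eqref{E:qsmall}, $\Theta$ is bounded in $L^{3n}(g_0)$. So $\mathcal F\to0$ in $L^{2n}(g_0)$ as $J\to\infty$, and therefore $Z_\infty\to0$ in $C^1$.

Thus $\rho\Theta\Delta Z_\infty=-\mathcal F+o(1)$ uniformly. For large $J$ it follows that $\cD Z_\infty<-2\lambda=-2\cK$ on $\{\tau\ge J+1\}$. It also follows that $e^{2\varphi}\cD Z_\infty\preceq R^2$ on $S_j$ for $0\le j\le J$. By \eqref{E:Zj}, the function $Z=\frac13-\sum_jZ_j+Z_\infty$ satisfies \eqref{E:Z}.

{\bf Step 3: derivatives.} Near a point $(b_0,s_0)$ use the coordinates $\Xi b$ and $\Xi e^{\psi_\kappa(b_0)}s_\kappa$. Multiplied by $\Xi^{-2}e^{2\varphi}$, equation \eqref{E:v} is uniformly elliptic on a unit ball. Its coefficients and their derivatives are bounded there, and $\Psi$ varies by a bounded amount. Interior estimates give $|dv|_{\hat g}\preceq\Xi e^{-\Psi}$ and $|\partial^\alpha v|\preceq R^{13|\alpha|}e^{-\Psi}$.

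On the support of $\cS_j$, Lemma \ref{L:profile}(ii) gives $\cA\ge e^{-19R^2}\ge e^{R^2}e^{-\Psi}$. This gives the required bound for the right side of \eqref{E:v} and its derivatives.
\end{proof}

\section{Exact eigenfunctions with small nodal set}\label{S:exact}

\begin{proposition}\label{P:key}
Let $(g,\mm)$ be admissible and let $\mu$ be sufficiently small. There are $\lambda,C_*>0$ such that the following holds for all sufficiently small $\ve$. One can choose $J$ and smooth positive functions $\eta_1,\eta_2$ on $S^n$ with
\begin{equation}\label{E:eta}
|\partial^\alpha(\eta_1-1)|+|\partial^\alpha(\eta_2-1)|\le\mu\jx^{-3n},\qquad|\alpha|\le3n,
\end{equation}
so that the change \eqref{E:change} turns the guided structure into an admissible structure having a regular eigenfunction $u$ with eigenvalue $\lambda$ and $\Area(u)\le C_*$.
\end{proposition}

\begin{proof}
List $v$ and the real and imaginary parts of all the $u_\nu$ as $v_0=v,v_1,v_2,\dots$. At most $37$ of them are nonzero at any point. By Lemmas \ref{L:modes} and \ref{L:positive}, on $S_j(0.4)$,
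\begin{equation}\label{E:list}
\cA\preceq\max_l|v_l|,\qquad|dv_l|_{\hat g}\preceq\Xi\cA,\qquad|\partial^\alpha v_l|\preceq R^{13|\alpha|}\cA .
\end{equation}
Let $u=\sum t_lv_l$, where the $t_l$ are independent and uniformly distributed in $[1,2]$. By \eqref{E:mode2}, $u>0$ outside the tubes. Where $v_l\ne0$ we write
$$
u=v_l\,(t_l-G_l),\qquad G_l=-\sum_{l'\ne l}t_{l'}v_{l'}/v_l .
$$

{\bf Step 1: area.} Split each tube into Borel sets $O_l$ on which $|v_l|$ is the largest of the $|v_{l'}|$. At points of $O_l$ where $1\le G_l\le2$, \eqref{E:list} gives $|dG_l|_{\hat g}\preceq\Xi$. Fix the coefficients other than $t_l$. By the coarea formula, the mean over $t_l$ of the nodal area in $O_l$ is
$$
\int_{O_l\cap\{1\le G_l\le2\}}|dG_l|_{\hat g}\,e^{\varphi+2\vartheta}\,db\,ds\preceq\Xi R^{1/10}|O_l| .
$$
Since $\Xi\le R^{11.1}$, \eqref{E:tube} shows that the expected nodal area in $\cT_{(j,i)}$ is $\preceq R_j^{-0.7}$. This is summable over $j$. The contribution of $\cT_*$ is bounded independently of $\ve$ and $J$.

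By Markov's inequality there is $C_*$, independent of $\ve$ and $J$, such that $\Area(u)\le C_*/2$ with probability at least $1/2$.

{\bf Step 2: transversality.} Cover $S_j(0.3)\times\TT$ by $\preceq R^{14n}$ coordinate balls of radius $R^{-14}$. By \eqref{E:list} and Lemma \ref{L:profile}(iv), each ball has an index $l$ such that $\cA\preceq|v_l|$ on the whole ball. After rescaling the ball to unit size, $\|G_l\|_{C^{2n}}\le R$.

Apply Theorem \ref{T:sard} with $\delta=R^{-30n}$ and the other coefficients fixed. The probability that $|t_l-G_l|+|\nabla G_l|\le\delta$ somewhere in the rescaled ball is at most $CR^{1/2-15n}$. The sum of these probabilities over all balls and all $j$ is less than $1/2$.

So we can fix the coefficients such that $\Area(u)\le C_*/2$ and none of these events occurs. Since $t_l-G_l=u/v_l$, \eqref{E:list} and Lemma \ref{L:guide}(ii) give
\begin{equation}\label{E:jet}
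u^2+|\nabla u|^2\ge R^{-61n}\cA^2\qquad\text{on }S_j(0.3),\quad0\le j\le J .
\end{equation}
In particular $0$ is a regular value of $u$.

{\bf Step 3: correction.} Put
$$
\eta=\frac{\Delta u+\lambda u}{u^2+|\nabla u|^2},\qquad\eta_1=1-\eta u,\qquad\eta_2=1+\frac{\dv(\eta\nabla u)-\eta u}{\lambda}.
$$
Then
$$
\dv(\eta_1\nabla u)=\Delta u-\eta|\nabla u|^2-u\,\dv(\eta\nabla u)=-\lambda u+\eta u^2-u\,\dv(\eta\nabla u)=-\lambda\eta_2u .
$$
The function $\eta$ vanishes on $\{\tau\ge J+1.3\}$. On $S_j(0.3)$ use \eqref{E:list}, \eqref{E:jet}, $\lambda\ge1$ and the error bounds of Section \ref{S:approx}. The powers of $\cA$ cancel. So the derivatives of order at most $3n$ of $\eta_1-1$ and $\eta_2-1$ are $\preceq R^{C_2-P}$, where $C_2$ depends only on $n$. We take $P=C_2+100$, and \eqref{E:eta} follows.

The change \eqref{E:change} keeps $\psi_\kappa$ and alters $\varphi$ and $\vartheta$ by $\preceq R^{-100}$ in $C^2$. By \eqref{E:ric} and Lemma \ref{L:guide}(ii), it alters $\Ric_N$ by $\preceq R^{-90}\hat g$. By Lemma \ref{L:guide}(i), the new structure is admissible. The function $u$ is a regular eigenfunction for it, and its nodal area has at most doubled.
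\end{proof}

Now multiply the metric by $\varrho^2$ and the measure by $\varrho^N$. In terms of the original data, the result is
\begin{equation}\label{E:modif}
g'=\frac{\eta_2}{\eta_1}\,U^{2/c_N}\Theta\,e^{2\varphi}\Big(|db|^2+\sum_\kappa Q_\kappa^{2\beta}e^{2\psi_\kappa}ds_\kappa^2\Big),\qquad\mm'=\eta_2\,U^{2/c_N}\Theta\,\mm .
\end{equation}
We call it a \emph{$(\mu,\ve)$-modification} of $(g,\mm)$. It is admissible, and $u$ is a regular eigenfunction for it with eigenvalue $\lambda'=\lambda\varrho^{-2}$ and
\begin{equation}\label{E:rate}
\Area(u)\le C_*\varrho^{N-1}=C(g,\mm,N,\mu)\,(\lambda')^{\frac{1-N}{2}} .
\end{equation}
For fixed $\mu$, the eigenvalue $\lambda'$ takes all sufficiently large values as $\ve\to0$.

\section{Nodal sets in $\RCD$ spaces}\label{S:nodal}

\subsection{Stability of earlier eigenfunctions}

To obtain a single space we must modify repeatedly. The new waveguides cross the old nodal sets and stretch the metric by unbounded factors. The old eigenfunctions nevertheless converge in $C^1$, because the large coefficients do not depend on $s$.

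\begin{lemma}\label{L:stable}
Let $(g_k,\mm_k)$ be $(\mu_k,\ve_k)$-modifications of an admissible structure $(g,\mm)$, with $\mu_k\to0$ and $\ve_k\to0$.
\begin{itemize}
\item[(i)] $\mm_k\to\mm$ in total variation, and the distances $\sfd_k$ converge uniformly to $\sfd$.
\item[(ii)] Let $f$ be a normalized regular eigenfunction of $(g,\mm)$ with a simple eigenvalue. For large $k$ there are normalized regular eigenfunctions $f_k$ of $(g_k,\mm_k)$, with simple eigenvalues converging to that of $f$, such that $f_k\to f$ uniformly and $\limsup\Area(f_k)\le\Area(f)$.
\end{itemize}
\end{lemma}

\begin{proof}
We work in the original coordinates. By \eqref{E:qsmall}, $\int q\,d\bar x\le\ve_k^n$ and $\int|\nabla q|\,d\bar x\le\ve_k^{n-1}$. Also $\int(U-1)\,d\bar x\le C\mu_k$ and $U^{2/c_N}\le C\ve_k^{-2}$. Hence
$$
\Lambda_k:=U^{2/c_N}(1+q)\to1\qquad\text{in }L^1(\mm).
$$
By \eqref{E:eta}, $\eta_1$ and $\eta_2$ tend to $1$ in $C^{3n}_{\rm loc}(\Omega\times\TT)$. They also converge uniformly on $S^n$, together with their $s$-derivatives of order at most $3n$.

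{\bf Step 1: distances.} By \eqref{E:modif}, $\mm_k\to\mm$ in total variation and
$$
(1-o(1))\,g\le g_k\le(1+o(1))\,\Lambda_k^2\,g .
$$
The segment inequality \cite{CC} for the fixed metric $g$ gives $\iint(\sfd_k-\sfd)_+\,d\mm\,d\mm\to0$. So there are sets $X_k$ with $\mm(S^n\setminus X_k)\to0$ such that $\int(\sfd_k-\sfd)_+(x,\cdot)\,d\mm\to0$ uniformly for $x\in X_k$.

Given $x,x'\in X_k$, choose a point in a small ball around $x'$ for which both excesses are small. The triangle inequality then gives $\sfd_k\le\sfd+o(1)$ on $X_k\times X_k$.

If some point is at $\sfd_k$-distance $r>0$ from $X_k$, Bishop--Gromov gives
$$
\mm_k(S^n\setminus X_k)\ge\Big(\frac{r}{r+C}\Big)^N\mm_k(X_k).
$$
So $X_k$ is $o(1)$-dense for $\sfd_k$, and hence for $\sfd$. This proves (i). By (R2) we obtain eigenfunctions $f_k\to f$ with simple, convergent eigenvalues.

{\bf Step 2: derivatives in $s$.} Let $\cE_k$ be the Dirichlet form of $(g_k,\mm_k)$. Write $\cE_k$ and $\mm_k$ with respect to the round volume. Each coefficient is a $\TT$-invariant factor times a scalar function. These scalar functions are bounded above and below and have bounded $s$-derivatives up to order $3n$.

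Apply $\partial_s^\alpha$ to the equation, where $1\le|\alpha|\le3n$, and test with $F=\partial_s^\alpha f_k$. This gives
$$
\cE_k(F)\le C\|F\|^2_{L^2(\mm_k)}+CI,\qquad I:=\sum_{|\alpha'|<|\alpha|}\Big(\cE_k(\partial_s^{\alpha'}f_k)+\|\partial_s^{\alpha'}f_k\|^2_{L^2(\mm_k)}\Big).
$$
On $\{\Lambda_k\le2\}$ the fields $\partial_{s_\kappa}$ have bounded $g_k$-length, so the integral of $F^2$ over this set is at most $CI$. The complement has $\mm_k$-measure tending to zero. H\"older's inequality and (R1) therefore give
$$
\|F\|^2_{L^2(\mm_k)}\le o(1)\,\cE_k(F)+CI .
$$
By induction, $\partial_s^\alpha f_k$ is bounded in $L^2(\mm)$ for $|\alpha|\le3n$.

{\bf Step 3: derivatives in $b$.} Put $\tilde f_k=e^{\vartheta_k}f_k$. By the Sobolev embedding on $\TT$, the functions $\partial_s^\alpha\tilde f_k(\cdot,s)$ with $|\alpha|\le3n-10$ are bounded in $L^2_{\rm loc}(\Omega)$, uniformly in $s$. By \eqref{E:conj},
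$$
\Delta_b\tilde f_k=-\sum_\kappa e^{-2\psi_{\kappa,k}}\partial_{s_\kappa}^2\tilde f_k-\cW_k\tilde f_k .
$$
Locally in $\Omega$, the coefficients $e^{-2\psi_{\kappa,k}}$ are bounded and $|\partial_s^\alpha\cW_k|\le C\Theta$. By \eqref{E:qsmall}, $\Theta$ is bounded in $L^{3n}_{\rm loc}(\Omega)$.

Differentiate the equation in $s$, and apply the $W^{2,r}$ estimates for $\Delta_b$ at fixed $s$. At the cost of two $s$-derivatives, the reciprocal of the integrability exponent decreases by $\frac2p-\frac1{3n}\ge\frac1p$, until $L^\infty$ is reached. This takes at most $p$ steps. One more step bounds $\partial_s^\alpha\tilde f_k(\cdot,s)$ in $W^{2,3n}_{\rm loc}\subset C^{1,1/2}_{\rm loc}$ for $|\alpha|\le2$. Hence $f_k\to f$ in $C^1_{\rm loc}(\Omega\times\TT)$.

{\bf Step 4: area.} The zero set of $f$ is compact in $\Omega\times\TT$. So $f_k$ is regular for large $k$, and its zero set converges in $C^1$ to that of $f$. By \eqref{E:modif}, near this set the weighted area element of $(g_k,\mm_k)$ is at most $(1+o(1))(1+q)$ times that of $(g,\mm)$. The integral of $q$ over $\{f_k=0\}$ tends to zero by the trace inequality, since $q\to0$ in $W^{1,1}$.
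\end{proof}

\begin{lemma}\label{L:simple}
Let $f$ be an eigenfunction of an admissible structure, with eigenvalue $\lambda>0$. There are admissible structures, arbitrarily close in $C^\infty$, for which $f$ is an eigenfunction and $\lambda$ is a simple eigenvalue.
\end{lemma}

\begin{proof}
Use \eqref{E:change} with $\eta_1=1+tf^2$ and $\eta_2=1+t(f^2-2|\nabla f|^2/\lambda)$. Then $\dv(\eta_1\nabla f)=-\lambda\eta_2f$, and the structure is admissible for small $t$. By analytic perturbation theory \cite{Kato}, the slopes at $t=0$ of the eigenvalue branches through $\lambda$ are the eigenvalues of the following form on the eigenspace:
$$
h\mapsto\int\big(f^2|\nabla h|^2+2h^2|\nabla f|^2-\lambda f^2h^2\big)\,d\mm=\int|f\nabla h-h\nabla f|^2\,d\mm .
$$
The equality is obtained by testing the equation for $f$ with $fh^2$. By unique continuation for smooth metrics, the form vanishes only on multiples of $f$. So all branches but one leave $\lambda$.
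\end{proof}

\subsection{Proofs of the upper bounds}

Lemma \ref{L:stable} has the following consequence, by contradiction. Given a tolerance, there is $\mu$ such that, for \emph{all} sufficiently small $\ve$, the conclusions of the lemma hold within that tolerance.

\begin{proof}[Proof of Theorem \ref{T:smooth}]
Modify the unit round sphere. By the remark above and \eqref{E:rate}, for every large $\lambda$ there is an admissible structure $(g,e^{-V}\vol_g)$ with diameter at most $4$ and mass bounded below, which has an eigenfunction $f$ with eigenvalue $\lambda$ and $\Area(f)\le C\lambda^{(1-N)/2}$.

Following \cite{Lott}, give $S^n\times S^{N-n}$ the metric
\begin{equation}\label{E:warp}
g+\delta^2e^{-2V/(N-n)}g_{S^{N-n}} .
\end{equation}
Its Ricci tensor equals $\Ric_N$ on horizontal vectors and has no mixed part. On vertical vectors it is positive for small $\delta$. Also, for small $\delta$ the diameter is at most $5$.

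The pullback of $f$ is a Laplace--Beltrami eigenfunction with eigenvalue $\lambda$. The ratio of its nodal volume to the total volume is $\Area(f)/\int e^{-V}d\vol_g$. Rescaling lengths by $1/5$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Put
$$
\bar\omega(l)=\tfrac12\inf\big\{\omega(\lambda)\lambda^{(1-N)/2}:\ l/2\le\lambda\le2l\big\},
$$
so that $l^{(N-1)/2}\bar\omega(l)\to\infty$. Let $(g_0,\mm_0)$ be the round sphere with mass $1$. We construct admissible structures $(g_k,\mm_k)$, numbers $l_k\ge k$, and normalized regular eigenfunctions $f_{k,1},\dots,f_{k,k}$ such that
\begin{equation}\label{E:ind}
f_{k,i}\text{ has a simple eigenvalue in }(l_i/2,2l_i),\qquad\Area(f_{k,i})<\bar\omega(l_i).
\end{equation}

{\bf Step 1.} Given stage $k-1$, take a $(\mu,\ve)$-modification, choosing first $\mu$ and then $\ve$ small. By Lemma \ref{L:stable}, \eqref{E:ind} persists for $i<k$. The distance, the measure and these eigenfunctions change as little as we wish, and $\sfd_k\ge(1-2^{-k-1})\sfd_{k-1}$ with room to spare.

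Let $l_k$ be the new eigenvalue. The constant in \eqref{E:rate} does not depend on $\ve$. So for small $\ve$ we have $l_k\ge k$, and the new eigenfunction has nodal area less than $\bar\omega(l_k)$. A sufficiently small perturbation from Lemma \ref{L:simple} makes $l_k$ simple and preserves all these properties. This defines stage $k$.

{\bf Step 2.} After stage $k$, choose $r_k<1/k$ such that
\begin{equation}\label{E:mink}
\mm_k\big(\{\sfd_k(\cdot,\{f_{k,i}=0\})\le r_k\}\big)<2r_k\,\bar\omega(l_i),\qquad i\le k .
\end{equation}
The left side is upper semicontinuous under uniform convergence of the distance and of the function and total variation convergence of the measure. We require the sum of all later changes to be so small that \eqref{E:mink}, with this $r_k$, remains true in the limit. We also keep the total mass above $1/2$.

{\bf Step 3.} The sequences $\sfd_k,\mm_k,f_{k,i}$ converge to limits $\sfd,\mm,f_i$. The function $\sfd$ is continuous and $\sfd\ge\sfd_0/2$, so it is a distance inducing the topology of $S^n$. By (R2), the limit is $\RCD(0,N)$, and $f_i$ is a normalized eigenfunction with eigenvalue $\lambda_i\in[l_i/2,2l_i]$.

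By Step 2, $\mathcal M(\{f_i=0\})\le\bar\omega(l_i)$. Normalizing the measure at most doubles this number, which gives the stated bound.

If $N$ is an integer, each $(g_k,\mm_k)$ is, after normalization, the limit of the manifolds \eqref{E:warp} as $\delta\to0$. A diagonal sequence converges to $(S^n,\sfd,\mm)$.
\end{proof}

\subsection{The lower bound}\label{Ss:lower}

\begin{proof}[Proof of Theorem \ref{T:lower}]
Let $H_t$ be the heat flow. By \cite[Theorem 3]{EKS}, $W_2(H_t\delta_x,\delta_x)\le C\sqrt t$ for $t\le D^2$. Hence $|H_th-h|\le C\sqrt t$ for every $1$-Lipschitz function $h$. Take $t=1/\lambda$. Since $H_t$ is self-adjoint and $H_tf=e^{-1}f$,
$$
(1-e^{-1})\int hf\,d\mm=\int(h-H_th)f\,d\mm\le C\lambda^{-1/2}\|f\|_{L^1}.
$$
Kantorovich duality gives \eqref{E:W1}.

The indeterminacy estimate \cite[Theorem 1.1]{CF} states that
$$
W_1(f^+\mm,f^-\mm)\,\Per(\{f>0\})\ge c(K,D)\,\|f\|_{L^1}^2/\|f\|_{L^\infty}.
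$$
This gives the first inequality in \eqref{E:lower}. For the second, the Gaussian upper bound for the heat kernel \cite{JLZ} and Bishop--Gromov give $\|H_t\|_{L^1\to L^\infty}\le Ct^{-N/2}$ for $t\le D^2$. So $\|f\|_{L^\infty}\le C\lambda^{N/2}\|f\|_{L^1}$.
\end{proof}

\end{document}
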